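\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\ab}{^{\rm ab}}
\newcommand{\inv}{^{-1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}

\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{L-equivalent varieties with different fundamental groups}
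\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two smooth complex projective varieties are L-equivalent if their classes in the Grothendieck ring of varieties become equal once the class $\LL$ of the affine line is inverted. We show that every perfect projective group is the fundamental group of a variety that is L-equivalent to a simply connected one.\\
More generally, two projective groups have the same abelianization if and only if, after multiplying both by the same finitely generated abelian group, they are the fundamental groups of two L-equivalent varieties.\\
In all our examples the difference of the two classes is killed by the first power of $\LL$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be the Grothendieck ring of complex varieties and let $\LL\in K$ be the class of the affine line. Following \cite{KS}, two smooth projective varieties $X$ and $X'$ are called {\em L-equivalent} if $\LL^r([X]-[X'])=0$ for some $r\ge 0$. This means that they cannot be distinguished in $K[\LL\inv]$, the ring underlying motivic integration, and it is a basic problem to decide which invariants they must share. The main known facts are the following:
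\begin{itemize}
\item[---] if $[X]=[X']$ holds in $K$, or even modulo $\LL$, then $X$ and $X'$ are stably birational (\cite{LL}), and so they have the same fundamental group;
\item[---] L-equivalent varieties need not be stably birational. The first examples were Calabi--Yau threefolds (\cite{Bor}, \cite{Mar}, \cite{IMOU}), followed by $K3$ surfaces (\cite{KS}, \cite{HL}) and elliptic surfaces (\cite{SZ});
\item[---] L-equivalent varieties have the same Hodge numbers and the same integral cohomology groups (\cite{Eke}), and their integral Hodge structures are closely related (\cite{Efi}). In particular their fundamental groups have the same abelianization.
\end{itemize}

These results do not say whether the fundamental group itself, or at least simple connectedness, is preserved by L-equivalence, and to our knowledge this question has remained open.

Here we answer it in the negative. Call a group {\em projective} if it is the fundamental group of a smooth projective variety. We prove that any finitely many perfect projective groups, for instance the trivial group and any finite perfect group, are the fundamental groups of L-equivalent varieties. The same is true of finitely many finite groups with the same maximal solvable quotient (Theorem \ref{thm:main}). For arbitrary projective groups the abelianization is the only obstruction, provided that one allows an extra abelian direct factor (Corollary \ref{cor:iff}). In \S\ref{sec:examples} we deduce that L-equivalence preserves neither the finiteness of $\pi_1$, nor its residual finiteness, nor the existence of a pencil of genus $\ge 2$.
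\smallskip

The examples recalled above come from special projective geometry and are derived equivalent. Ours are obtained from finite quotients of products of arbitrary varieties, and the construction has two ingredients:
\begin{itemize}
\item[(a)] an isomorphism between two permutation lattices of a finite group $G$ gives a linear relation between the intermediate quotients of any $G$-cover, valid modulo $\LL$ and the annihilator of $\LL$ (\S\ref{sec:covers});
\item[(b)] a relation of this kind between two varieties becomes an L-equivalence after multiplying them by projective spaces and blowing up (\S\ref{sec:duality}).
\end{itemize}
We apply (a) to the alternating group $\fA_5$ and to the acyclic complex of Floyd and Richardson (\cite{FR}), which realizes Dress's idempotent in the Burnside ring (\cite{Dre}). Isomorphic permutation lattices were studied by Scott (\cite{Sco}), and Prasad (\cite{Pra}) used the resulting isomorphisms of tori in arithmetic. The idea of comparing the divisors lost and gained by a birational map is taken from Zakharevich (\cite{Zak}), who related it to the annihilator of $\LL$, and from Lin and Shinder (\cite{LS}). Both (a) and (b) rely on Bittner's duality (\cite{Bit}).

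\bigskip

{\bf Notation and conventions:} All varieties are defined over $\C$. Smooth projective and smooth proper varieties are connected, unless we speak of a disjoint union. We write $P\ab$ for the abelianization of a group $P$, which is {\em perfect} if $P\ab=0$. We denote by $\Z_n$, $\fS_n$, $\fA_n$ the cyclic, symmetric and alternating groups, and by $\fD_5$ the dihedral group of order $10$. If a finite group $G$ acts on a finite set $A$, then $\Z[A]$ is the corresponding permutation lattice, and $G$ acts on the power $Y^A$ of a variety or of a group $Y$ by permuting the factors.

\section{Duality and the annihilator of $\LL$}\label{sec:duality}

We begin with Bittner's presentation of the Grothendieck ring, in a form that keeps track of dimensions. We then derive from it a criterion for two varieties to be stably birational to L-equivalent ones.

\subsection{Varieties of bounded dimension}
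For $m\ge 0$ let $K^{\le m}$ be the abelian group generated by the isomorphism classes of varieties of dimension $\le m$, with the relations $[V]=[C]+[V\setminus C]$ for $C\subset V$ closed. A relation in $K$ follows from finitely many scissor relations, so it holds in $K^{\le m}$ for all large $m$.

\begin{thm}[\cite{Bit}, Thm.~3.1; \cite{NO}, \S2.5]\label{thm:bittner}
The group $K^{\le m}$ has a presentation whose generators are the classes of the smooth proper varieties $V$ of dimension $\le m$ and whose relations are
\[ [\Bl_CV]-[E]=[V]-[C], \]
where $C\subsetneq V$ is smooth, closed and connected and $E$ is the exceptional divisor. The same holds for $K$, with no bound on the dimension.
\end{thm}

The statement for $K$ is Bittner's and the one for $K^{\le m}$ is recorded in \cite{NO}. The proof is the same, because compactification, resolution and weak factorization do not increase the dimension. The next lemma is Bittner's duality with the denominators cleared.

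\begin{lem}\label{lem:delta}
There is a homomorphism $\delta_m\colon K^{\le m}\to K$ such that:
\begin{enumerate}
\item if $V$ is smooth and proper of dimension $d$ and $d+r\le m$, then $\delta_m[V\times\Af^r]=\LL^{m-d-r}[V]$;
\item if $D$ has pure dimension $d\le m$ and $V_1,\dots,V_k$ are smooth projective models of its irreducible components, then
\[\delta_m[D]=\LL^{m-d}\big([V_1]+\dots+[V_k]+\LL\beta\big)\quad\text{for some }\beta\in K.\]
\end{enumerate}
\end{lem}
\begin{proof}
For $V$ smooth and proper set $\delta_m[V]:=\LL^{m-\dim V}[V]$. If $C\subset V$ has codimension $c$, then in $K$ we have
\[ [\Bl_CV]=[V]+(\LL+\dots+\LL^{c-1})[C],\qquad [E]=(1+\dots+\LL^{c-1})[C].\]
Hence $[\Bl_CV]-\LL[E]=[V]-\LL^c[C]$, and $\delta_m$ is well defined by Theorem \ref{thm:bittner}.
\medskip

(i) For $r>0$ write $[V\times \Af^r]=[V\times\pp^r]-[V\times\pp^{r-1}]$ and use the identity $[\pp^r]-\LL[\pp^{r-1}]=1$.
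\medskip

(ii) By resolution of singularities and induction on the dimension, the element $[D]-\sum[V_i]$ of $K^{\le m}$ is an integral combination of classes of smooth projective varieties of dimension $<d$.
\end{proof}

\subsection{Integral cohomology}
The following result gives the necessary condition in Corollary \ref{cor:iff}. We include its short proof.

\begin{prop}[\cite{Eke}]\label{prop:H1}
If $X$ and $X'$ are L-equivalent smooth projective varieties, then $H^k(X,\Z)\cong H^k(X',\Z)$ for all $k$. In particular $\pi_1(X)\ab\cong\pi_1(X')\ab$.
\end{prop}
\begin{proof}
Let $\mathcal A$ be the Grothendieck group of finitely generated abelian groups with respect to direct sum. By the structure theorem, such a group is determined by its class in $\mathcal A$. By Theorem \ref{thm:bittner} and the formulae for the cohomology of blow-ups and projective bundles, there is a homomorphism of groups $h\colon K\to\mathcal A[t]$ with $h[V]=\sum_k[H^k(V,\Z)]t^k$ for $V$ smooth and proper. Since $\LL[V]=[V\times\pp^1]-[V]$, we have $h(\LL x)=t^2h(x)$ for all $x\in K$, and therefore $h[X]=h[X']$. The group $H_1$ is determined by the rank of $H^1$ and the torsion of $H^2$.
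\end{proof}

\subsection{From congruences to L-equivalences}
Consider the ideal
\[ J:=\Ann(\LL)+\LL K\subset K.\]
We say that two smooth projective varieties $X$ and $X'$ are {\em congruent} if $[X]-[X']\in J$. They are not required to have the same dimension.

\begin{prop}\label{prop:realize}
Let $X_1,\dots,X_s$ be pairwise congruent smooth projective varieties, of dimensions $d_1,\dots,d_s$. Then for every large $N$ there are smooth projective varieties $\wh X_1,\dots,\wh X_s$ such that:
\begin{enumerate}
\item $\wh X_i$ is the blow-up of $X_i\times\pp^{N-d_i}$ along a disjoint union of smooth subvarieties, and in particular $\pi_1(\wh X_i)\cong\pi_1(X_i)$;
\item $\LL[\wh X_1]=\dots=\LL[\wh X_s]$ in $K$.
\end{enumerate}
\end{prop}
\begin{proof}
For $C$ smooth projective of dimension $e\le N-2$ set
\[ b_N(C):=(\LL+\LL^2+\dots+\LL^{N-e-1})[C],\]
and extend $b_N$ additively to disjoint unions. Blowing up a copy of $C$ in a smooth $N$-fold adds $b_N(C)$ to its class. For $N\ge e+3$ we have:
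\begin{align}
(1+\LL^{N-e})[C]&=[C\times\pp^{N-e}]-b_N(C),\label{eq:b1}\\
(\LL+\LL^{N-e-1})[C]&=2b_N(C)-b_N(C\times\pp^1).\label{eq:b2}
\end{align}

Fix $i\ge 2$. By assumption there are smooth projective varieties $W_j$, of dimension $e_j$, and signs $\epsilon_j=\pm1$ such that the element
\[\alpha_i:=[X_i]-[X_1]+\LL\sum_j\epsilon_j[W_j]\]
satisfies $\LL\alpha_i=0$. For $N$ large, the relation
\[ [X_i\times\Af^1]-[X_1\times\Af^1]+\sum_j\epsilon_j[W_j\times\Af^2]=0\]
then holds in $K^{\le N+1}$. Applying $\delta_{N+1}$, by Lemma \ref{lem:delta}, (i) we get
\[ 0=\LL^{N-d_i}[X_i]-\LL^{N-d_1}[X_1]+\sum_j\epsilon_j\LL^{N-e_j-1}[W_j]\]
in $K$. Adding this equation to the definition of $\alpha_i$ gives
\[\alpha_i=(1+\LL^{N-d_i})[X_i]-(1+\LL^{N-d_1})[X_1]+\sum_j\epsilon_j(\LL+\LL^{N-e_j-1})[W_j].\]
We substitute \eqref{eq:b1} and \eqref{eq:b2} and collect the terms $b_N$ according to their sign. The result is
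\begin{equation}\label{eq:alpha}
\alpha_i=\big([X_i\times\pp^{N-d_i}]+b_N(C_i)\big)-\big([X_1\times\pp^{N-d_1}]+b_N(C'_i)\big),
\end{equation}
where $C_i$ and $C'_i$ are finite disjoint unions of smooth projective varieties that do not depend on $N$.

Now set
\[ F_1:=\bigsqcup_{k\ge2}C'_k,\qquad F_i:=C_i\sqcup\bigsqcup_{k\ge 2,\ k\ne i}C'_k\quad(i\ge 2).\]
For $N$ large we can embed $F_i$ in $\pp^{N-d_i}$, and hence in $X_i\times\pp^{N-d_i}$. Let $\wh X_i$ be the blow-up of this product along $F_i$. By \eqref{eq:alpha} we have $[\wh X_i]-[\wh X_1]=\alpha_i$, which is killed by $\LL$.
\end{proof}

\section{Galois covers and tori}\label{sec:covers}

The purpose of this section is to produce congruent varieties. Let $G$ be a finite group acting faithfully on a smooth projective variety $Z$. For a subgroup $H\le G$ we denote by $Z_H$ a projective resolution of singularities of $Z/H$.

\subsection{Isomorphic permutation lattices}

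\begin{prop}\label{prop:tori}
Let $A=\bigsqcup_iG/H_i$ and $B=\bigsqcup_jG/H'_j$ be finite $G$-sets such that $\Z[A]$ and $\Z[B]$ are isomorphic $G$-modules. Then
\[\sum_i[Z_{H_i}]-\sum_j[Z_{H'_j}]\in J.\]
\end{prop}
\begin{proof}
Set $n:=|A|=|B|$ and $m:=\dim Z+n$, and let $U\subset Z$ be the dense open set where $G$ acts freely. By descent, $E_A:=(U\times\C^A)/G$ is a vector bundle of rank $n$ on $U/G$, and so is $E_B:=(U\times\C^B)/G$. Vector bundles are locally trivial in the Zariski topology, hence
\[ [E_A]=[(U/G)\times\Af^n]=[E_B]\quad\text{in }K^{\le m}.\]
The bundle $E_A$ contains the open set $T_A:=(U\times(\C^*)^A)/G$; we denote by $D_A$ its complement, and define $T_B$ and $D_B$ in the same way. Since $(\C^*)^A=\Hom(\Z[A],\C^*)$, the isomorphism of lattices gives a $G$-equivariant isomorphism $(\C^*)^A\cong(\C^*)^B$, and so $T_A\cong T_B$. It follows that
\begin{equation}\label{eq:boundary}
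[D_A]=[D_B]\quad\text{in }K^{\le m}.
\end{equation}

The variety $D_A$ is the image of the union of the divisors $U\times\{z_a=0\}$, for $a\in A$. So it has pure dimension $m-1$, and it has one irreducible component for each orbit of $A$. If $a$ has stabilizer $H_i$, the corresponding component is birational to $(U\times\{z_a=0\})/H_i$. This is a vector bundle of rank $n-1$ on $U/H_i$, hence it is birational to $Z_{H_i}\times\pp^{n-1}$. Since $[\pp^{n-1}]\equiv1$ modulo $\LL$, Lemma \ref{lem:delta}, (ii) gives
\[\delta_m[D_A]=\LL\Big(\sum_i[Z_{H_i}]+\LL\beta\Big),\qquad \delta_m[D_B]=\LL\Big(\sum_j[Z_{H'_j}]+\LL\beta'\Big)\]
for some $\beta,\beta'\in K$. By \eqref{eq:boundary}, the element $\sum_i[Z_{H_i}]-\sum_j[Z_{H'_j}]+\LL(\beta-\beta')$ belongs to $\Ann(\LL)$.
\end{proof}

\subsection{An icosahedral relation}
From now on $G=\fA_5$. We use the following complex from \cite{FR}.

\begin{ex}\label{ex:FR}
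Consider the complete graph on the vertices $1,\dots,5$. The stabilizer in $G$ of the unoriented pentagon $12345$ is $\fD_5$, so the orbit of this pentagon has six elements. Let $\Sigma$ be the $2$-complex obtained by attaching a disc to the graph along each of these six pentagons.

Denote by $\Sigma_k$ the set of $k$-simplices of the barycentric subdivision of $\Sigma$, that is, the set of chains of $k+1$ incident cells. The five vertices, the ten edges and the six faces form one orbit each. The incident pairs (vertex, edge) form an orbit of length $20$, and the pairs (vertex, face) and (edge, face) form two orbits of length $30$. The $60$ complete flags form a free orbit. So we have:
\[\Sigma_0=G/\fA_4\sqcup G/\fS_3\sqcup G/\fD_5,\quad \Sigma_1=G/\Z_3\sqcup G/\Z_2\sqcup G/\Z_2,\quad\Sigma_2=G.\]
We set
\[ A:=\{*\}\sqcup\Sigma_1,\qquad B:=\Sigma_0\sqcup\Sigma_2,\]
where $*$ is a fixed point. Both sets have $81$ elements and four orbits. The set $A$ has exactly one fixed point, while $B$ has none.
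\end{ex}

The properties of $A$ and $B$ that we need are well known, and they can be checked by hand.

\begin{lem}\label{lem:AB}
For the $G$-sets of Example \ref{ex:FR}:
\begin{enumerate}
\item $\Z[A]$ and $\Z[B]$ are isomorphic $G$-modules;
\item $A$ and $B$ are isomorphic $H$-sets for every proper subgroup $H<G$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We first show that $\Sigma$ is acyclic. Contract the tree formed by the four edges through the vertex $5$. This leaves one vertex and six loops $e_{ij}$, $1\le i<j\le4$. The six pentagons become the paths $1234$, $2143$, $1342$, $3124$, $1423$, $2314$, so the boundaries of the faces are:
\begin{align*}
r_1&=e_{12}+e_{23}+e_{34}, & r_2&=-e_{12}+e_{14}-e_{34}, & r_3&=e_{13}+e_{34}-e_{24},\\
r_4&=-e_{13}+e_{12}+e_{24}, & r_5&=e_{14}-e_{24}+e_{23}, & r_6&=e_{23}-e_{13}+e_{14}.
\end{align*}
Their integral span contains $e_{24}=r_1+r_2-r_5$ and $e_{13}=r_1+r_2-r_6$. Using $r_3,r_4,r_1,r_2$ in this order, we see that it also contains $e_{34},e_{12},e_{23},e_{14}$. So the boundary map $\Z^6\to\Z^6$ is bijective and $\Sigma$ is acyclic.

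Order the vertices of each barycentric simplex by the dimension of the corresponding cells. This orientation is preserved by $G$, so we obtain an exact sequence of $G$-modules:
\[0\to\Z[\Sigma_2]\xrightarrow{\ \partial\ }\Z[\Sigma_1]\to\Z[\Sigma_0]\xrightarrow{\ \epsilon\ }\Z\to0.\]
Set $M:=\ker\epsilon\cong\operatorname{coker}\partial$. The sum of the six faces minus the sum of the five vertices is an invariant element of $\Z[\Sigma_0]$ of degree $1$, hence $\Z[\Sigma_0]\cong M\oplus\Z$.

Since $M$ is a free abelian group, there is a linear form $\ell\colon\Z[\Sigma_1]\to\Z$ such that $\ell\circ\partial$ is the coefficient of the identity on $\Z[\Sigma_2]=\Z[G]$. The map $x\mapsto\sum_{g\in G}\ell(g\inv x)\,g$ is $G$-linear and is a left inverse of $\partial$, hence $\Z[\Sigma_1]\cong M\oplus\Z[G]$. So both $\Z[A]$ and $\Z[B]$ are isomorphic to $\Z\oplus M\oplus\Z[G]$.
\medskip

(ii) A finite $H$-set is determined by the numbers of points fixed by the subgroups of $H$. Table \ref{table:marks} lists the proper subgroups of $G$ up to conjugacy, and it shows that each of them fixes as many points of $A$ as of $B$.
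\end{proof}

\begin{table}[ht]\caption{Numbers of fixed points}\label{table:marks}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
 &$\{1\}$&$\Z_2$&$\Z_3$&$\Z_2^2$&$\Z_5$&$\fS_3$&$\fD_5$&$\fA_4$\\
\hline
$G/\Z_3$&20&0&2&0&0&0&0&0\\
$G/\Z_2$&30&2&0&0&0&0&0&0\\
\hline
$A$&81&5&3&1&1&1&1&1\\
\hline
$G/\fA_4$&5&1&2&1&0&0&0&1\\
$G/\fS_3$&10&2&1&0&0&1&0&0\\
$G/\fD_5$&6&2&0&0&1&0&1&0\\
$G$&60&0&0&0&0&0&0&0\\
\hline
$B$&81&5&3&1&1&1&1&1\\
\hline
\end{tabular}
\end{table}

\begin{cor}\label{cor:local}
Let $G=\fA_5$ act faithfully on two smooth projective varieties $Z$ and $Z'$. If $Z$ and $Z'$ are $H$-equivariantly isomorphic for every proper subgroup $H<G$, then $Z_G$ and $Z'_G$ are congruent.
\end{cor}
\begin{proof}
By Proposition \ref{prop:tori} and Lemma \ref{lem:AB}, (i), modulo $J$ we have
\[ [Z_G]\equiv[Z_{\fA_4}]+[Z_{\fS_3}]+[Z_{\fD_5}]+[Z]-[Z_{\Z_3}]-2[Z_{\Z_2}],\]
and likewise for $Z'$. Only proper subgroups $H$ occur on the right hand side. For these $Z/H\cong Z'/H$, so we may take $Z_H=Z'_H$.
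\end{proof}

Note that no compatibility is required between the isomorphisms for different subgroups $H$.

\section{L-equivalent varieties with prescribed fundamental groups}\label{sec:main}

We can now state our main result.

\begin{thm}\label{thm:main}
Let $P_1,\dots,P_s$ be projective groups.
\begin{enumerate}
\item If all the $P_i$ have the same abelianization $\Lambda$, then there are smooth projective varieties $X_1,\dots,X_s$ with
\[\LL[X_1]=\dots=\LL[X_s],\qquad\pi_1(X_i)\cong P_i\times\Lambda^{4s-1}.\]
\item If all the $P_i$ map onto the same finite group $Q$ with perfect kernel, then there are smooth projective varieties $X_1,\dots,X_s$ with
\[\LL[X_1]=\dots=\LL[X_s],\qquad\pi_1(X_i)\cong P_i.\]
\end{enumerate}
\end{thm}

Statement (ii) applies to perfect groups, with $Q=\{1\}$. Since every finite group is projective (\cite{Ser}), it also applies to finite groups with the same maximal solvable quotient $Q$: the kernel is then the last term of the derived series.

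\begin{cor}\label{cor:iff}
For two projective groups $P$ and $P'$ the following are equivalent:
\begin{enumerate}
\item $P$ and $P'$ have isomorphic abelianizations;
\item there are a finitely generated abelian group $\Gamma$ and L-equivalent smooth projective varieties $X$, $X'$ with $\pi_1(X)\cong P\times\Gamma$ and $\pi_1(X')\cong P'\times\Gamma$.
\end{enumerate}
\end{cor}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is Theorem \ref{thm:main}, (i) for $s=2$. The converse follows from Proposition \ref{prop:H1} and cancellation for finitely generated abelian groups.
\end{proof}

To prove Theorem \ref{thm:main} we apply Corollary \ref{cor:local} to \'etale covers of products on which $G$ permutes the factors. These are built from the following data:
\begin{itemize}
\item a finite group $Q$ and a finite $G$-set $I$;
\item for each $a\in I$, a smooth projective variety $Y_a$ of positive dimension and a surjection $\pi_1(Y_a)\to Q$ with kernel $N_a$, all depending only on the orbit of $a$.
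\end{itemize}
Let $\wt Y_a$ be the universal cover of $Y_a$, and let $\Pi\le\prod_a\pi_1(Y_a)$ be the subgroup of the elements all of whose components have the same image in $Q$. We set
\[\wt Z:=\prod_{a\in I}\wt Y_a,\qquad Z:=\wt Z/\Pi.\]
Then $Z$ is a connected finite \'etale cover of $\prod_aY_a$, hence it is a smooth projective variety. The permutation action of $G$ on $\wt Z$ normalizes $\Pi$, so it descends to $Z$. It is faithful on $Z$ if it is faithful on $I$.

For an orbit $O\subset I$ we write $N_O$ for the common value of the $N_a$, $a\in O$, and we define a subgroup $R_O$ of $\prod_{a\in O}N_a$ as follows. If $|O|=1$, then $R_O$ is trivial. If $|O|>1$, then $R_O$ is the kernel of the map $\prod_{a\in O}N_a\to N_O\ab$ that adds the classes of the components.

\begin{lem}\label{lem:pi1}
Assume that $Q$ is trivial or that $I$ has a $G$-fixed point. Then
\[\pi_1(Z_G)\cong\Pi\Big/\prod_OR_O.\]
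\end{lem}
\begin{proof}
Resolving quotient singularities does not change the fundamental group (\cite[Thm.~7.8]{Kol}), so $\pi_1(Z_G)\cong\pi_1(Z/G)$. The space $Z/G$ is the quotient of the simply connected manifold $\wt Z$ by the properly discontinuous action of $\Pi\rtimes G$. By Armstrong's theorem (\cite{Arm}), its fundamental group is $(\Pi\rtimes G)/\Phi$, where $\Phi$ is the subgroup generated by the elements that have a fixed point.

Set $N:=\prod_aN_a\le\Pi$. We claim that the elements with a fixed point are exactly those of the form $ngn\inv$, with $n\in N$ and $g\in G$. These elements do have fixed points, because $G$ fixes every point of $\wt Z$ whose coordinates are constant along the orbits of $I$. Conversely, suppose that $\gamma g$ fixes $y=(y_a)$, where $\gamma=(\gamma_a)\in\Pi$. This means that
\begin{equation}\label{eq:fixed}
y_a=\gamma_a\,y_{g\inv a}\quad\text{for all }a\in I.
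\end{equation}
If $a$ is fixed by $G$, then $\gamma_a=1$, because $\pi_1(Y_a)$ acts freely on $\wt Y_a$. So under either assumption we have $\gamma\in N$. Choose a point $a_0$ in each cycle of $g$. By \eqref{eq:fixed}, for $a$ in this cycle there is a unique $n_a\in N_a$ with $y_a=n_ay_{a_0}$, and $n_a=\gamma_an_{g\inv a}$. Hence $\gamma g=ngn\inv$ for $n=(n_a)$, as claimed.

It follows that $\Phi$ is the normal closure of $G$ in $N\rtimes G$. So $\Phi=R\rtimes G$, where $N/R$ is the largest quotient of $N$ on which $G$ acts trivially, and $\pi_1(Z/G)\cong\Pi/R$. The quotient $N/R$ is obtained by identifying the factors $N_a$ that belong to the same orbit. Distinct factors commute, so an orbit $O$ contributes $N_O$ to $N/R$ if $|O|=1$, and $N_O\ab$ if $|O|>1$. Thus $R=\prod_OR_O$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:main}]
In case (i) we set $Q=\{1\}$. Choose smooth projective varieties $Y_1,\dots,Y_s$ of positive dimension with $\pi_1(Y_j)\cong P_j$, and let $A$ and $B$ be as in Example \ref{ex:FR}. For $i=1,\dots,s$ let $Z^i$ be the \'etale cover of
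\[ Y_i^A\times\prod_{j\ne i}Y_j^B\]
given by the above construction. Here the index set $I$ consists of one copy of $A$ and $s-1$ copies of $B$. The action of $G$ on $I$ is faithful, and its only fixed point is $*\in A$.

Let $H<G$ be a proper subgroup. By Lemma \ref{lem:AB}, (ii) there is an $H$-equivariant bijection $A\to B$. Using it to relabel the factors $Y_i$ and $Y_k$, we obtain an $H$-equivariant isomorphism $Z^i\cong Z^k$. By Corollary \ref{cor:local} the varieties $Z^1_G,\dots,Z^s_G$ are pairwise congruent. So Proposition \ref{prop:realize} gives smooth projective varieties $X_1,\dots,X_s$ with
\[\LL[X_1]=\dots=\LL[X_s],\qquad\pi_1(X_i)\cong\pi_1(Z^i_G).\]
We compute these groups by Lemma \ref{lem:pi1}.
\medskip

(i) We have $\Pi=P_i^A\times\prod_{j\ne i}P_j^B$. The fixed point $*$ contributes a factor $P_i$. Each of the other $3+4(s-1)$ orbits contributes a factor $\Lambda$. Hence $\pi_1(X_i)\cong P_i\times\Lambda^{4s-1}$.
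\medskip

(ii) The groups $N_a$ are perfect, so $\prod_OR_O=\prod_{a\ne*}N_a$. This is the kernel of the projection $\Pi\to P_i$ to the factor indexed by $*$, which is surjective. Hence $\pi_1(X_i)\cong P_i$.
\end{proof}

\section{Examples}\label{sec:examples}

We list some properties that are not preserved by L-equivalence. In each case $X$ and $X'$ are smooth projective varieties with $[X\times\Af^1]=[X'\times\Af^1]$ in $K$.
\bigskip

(1) {\em Simple connectedness.}\\
Apply Theorem \ref{thm:main}, (ii) to a nontrivial finite perfect group $P$ and to the trivial group. Then $\pi_1(X)\cong P$ and $X'$ is simply connected, so the algebraic fundamental groups also differ. Since $X$ and $X'$ are not stably birational, $[X]\ne[X']$ by \cite{LL}. This gives another proof of Borisov's theorem (\cite{Bor}) that $\LL$ is a zero divisor.
\bigskip

(2) {\em Finiteness of the fundamental group.}\\
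Let $\mathrm{PSL}_2(\mathbb F_7)$ act on the Klein quartic $C$, and freely on a simply connected smooth projective variety $W$ (\cite{Ser}). The quotient of $C\times W$ by the diagonal action is smooth. Its fundamental group is the triangle group
\[\Delta=\langle x,y\mid x^2=y^3=(xy)^7=1\rangle,\]
which is infinite and perfect. By Theorem \ref{thm:main}, (ii) we can take $\pi_1(X)\cong\Delta$ and $X'$ simply connected.
\bigskip

(3) {\em Commutativity and residual finiteness.}\\
Let $Y$ be any smooth projective variety of positive dimension and set $P=\pi_1(Y)$. Apply Corollary \ref{cor:local} to $Y^A$ and $Y^B$, and then Proposition \ref{prop:realize} and Lemma \ref{lem:pi1} with $Q$ trivial. This gives
\[\pi_1(X)\cong P\times(P\ab)^3,\qquad\pi_1(X')\cong(P\ab)^4.\]
So every projective group is a direct factor of the fundamental group of a variety that is L-equivalent to one with abelian fundamental group. For instance, $P$ may be one of Toledo's groups (\cite{Tol}), which are not residually finite.
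\bigskip

(4) {\em Irrational pencils.}\\
In (3) take for $Y$ a curve of genus $\ge2$. The projection of $Y^A$ to the factor indexed by $*$ is $G$-invariant, so $X$ maps onto $Y$. The variety $X'$ does not map onto any curve of genus $\ge2$, because its fundamental group is abelian.

\begin{remark}
The varieties that we construct are birationally ruled and have large dimension. We do not know whether there are similar examples of non-negative Kodaira dimension. Nor do we know whether the factor $\Gamma$ in Corollary \ref{cor:iff} can always be taken to be trivial, as it can in the situation of Theorem \ref{thm:main}, (ii).
\end{remark}

\end{document}
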